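\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\LO}{\mathrm{LO}}
\begin{document}

\title{CLOSED EVOLUTION OF THE TRUNCATED MELLIN MOMENTS
IN A RESTRICTED BJORKEN-$x$ REGION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The DGLAP-type equation for the truncated Mellin moments removes the
small-$x$ region from QCD evolution, but it still needs the parton
distribution up to $x=1$. We remove the large-$x$ region as well. The double
truncated moments in any window $0<a\le x\le b<1$ obey a closed equation of
second order in $\ln Q^2$, and no closed equation of first order. Their values
and slopes in the window at one scale give the truncated moments at all higher
scales. This holds for nonsinglet and singlet, unpolarized and polarized
distributions at every order with the usual polylogarithmic structure, and for
nonsinglet structure functions. The prediction is stable: for bounded
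distributions, an error $\sigma$ in the data causes an error
$O(\sigma^\theta)$, with an explicit $\theta>0$ independent of the order. At
leading order every $\theta$ below $\frac{2}{\pi}\arctan\sqrt{(b-a)/(1-b)}$ is
admissible, and no $\theta$ above it.\\\\
PACS 12.38.Bx, 11.55.Hx
\end{abstract}

\section{Introduction}

The scale dependence of the nucleon structure functions is among the basic
predictions of perturbative QCD. It follows from the DGLAP equations
\cite{GL,Dok,AP} for the parton distributions, and it takes its simplest form
for their Mellin moments, which also enter the sum rules. A moment, however, is
an integral over all Bjorken $x$, whereas an experiment covers only a window
$a\le x\le b$. The beam energy sets the lower limit. The upper limit comes from
falling statistics and from the cut that excludes the resonance region.

Truncated Mellin moments (TMM) were introduced to deal with the lower limit
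\cite{FM,FMPR}. Kotlorz and Kotlorz showed that the $n$th TMM satisfies the
DGLAP equation with the kernel $z^nP(z)$ \cite{KK07}; see their review
\cite{KK14}. This was later extended to repeated integrations and
differentiations \cite{KM} and to convolutions with general weights
\cite{KMTK}. All these equations need the distribution on the whole interval
from the truncation point to $x=1$. The same is true of the equation for double
truncated moments \cite{KK14,Psaker}, whose right-hand side contains moments
with the upper limit $b/z>b$. Forte and Magnea had already observed that, for
this reason, the equations on a generic interval do not close
\cite[footnote 2]{FM}.

Large-$x$ partons feed the window during evolution, and global fits use this as
an indirect constraint \cite{Kuhl,CJ}. A treatment of such fits as a linear
inverse problem, which leaves uniqueness open, was recently given in
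\cite{Han}. Mathematically, the feed-down resembles a truncated Hilbert
transform. Such nonlocal operators are often injective because of their branch
cuts, but their inversion is only logarithmically stable \cite{GFR}. Power-law
stability is known for interior regions of this transform \cite{ADK} and for
analytic continuation \cite{GH}.

The main finding of this paper is that the evolution of the TMM closes in the
window once their first $Q^2$ slope is included, and that it does so with
power-law stability. The large-$x$ distribution need not be recovered point by
point. It enters the evolved moments only through analytic weights, and each
such weight is a superposition of splitting functions of complex argument.
Besides this representation we use classical tools: the two-constants theorem
\cite{Rans}, Tikhonov regularization \cite{TA}, and a converse argument of the
Bernstein--Walsh type \cite{Walsh}.

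In the next section we present the equations and the error bounds. Section 3
contains the analytic properties of the kernels, and Section 4 the relation
between the large-$x$ contribution and the scaling violation. The equations and
bounds are proved in Section 5, and the optimality of the leading order (LO)
exponent in Section 6. Section 7 treats $g_1$ and other nonsinglet structure
functions. We end with a summary.

\section{The evolution equations for the truncated moments in a restricted
$x$ region}

Let $t=\ln Q^2$. We work at leading twist with a fixed number of massless
flavours:
\begin{equation}\label{dglap}
\partial_t q=P\otimes q,\qquad
(f\otimes g)(x)=\int_x^1\frac{dz}{z}\,f\Big(\frac xz\Big)g(z).
\end{equation}
The coupling is included in $P(z,t)$. In the singlet case $q$ is the column of
the quark and gluon distributions and $P$ is a $2\times2$ matrix. The input
$q(x,t_0)$ is any bounded measurable function on $[a,1]$; its values at $x<a$
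never enter. For real $n$ we write $P_n(z)=z^nP(z)$, and likewise for other
kernels. The result of \cite{KK07} is
\begin{equation}\label{kk}
\partial_t\bar q^{\,n}=P_n\otimes\bar q^{\,n},\qquad
\bar q^{\,n}(x,t)=\int_x^1dy\,y^{n-1}q(y,t).
\end{equation}

We need one assumption on $P$. In the variable $v=-\ln z$, the product
$\otimes$ is the ordinary convolution $*$ on $v\ge0$. The Mellin moment is the
Laplace transform, which we call the symbol. Let $\mathcal R$ be the part of
the Riemann surface of $\ln v$ on which $|\arg v|<2\pi$ and
$|\mathrm{Im}\,v|<\pi$. We call a kernel $\beta\,\delta(v)+k(v)$ \emph{regular}
if $k$ is analytic on $\mathcal R$ and, for all $V,\eta>0$, there is a majorant
$m\in L^1(0,V)$ with
\begin{equation}\label{maj}
|k(v)|\le m(|v|)\quad\text{for }|v|\le V,\ |\mathrm{Im}\,v|\le\pi-\eta .
\end{equation}
We assume that
\begin{equation}\label{ass}
P(e^{-v},t)=A(t)\Big[\frac1v\Big]_++\text{a regular kernel},
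\end{equation}
where $A(t)$ is positive, or a positive diagonal matrix. The dependence on $t$
is smooth, and the majorants of the regular part and of its $t$ derivatives are
locally uniform in $t$.

The unpolarized and helicity $\overline{\rm MS}$ splitting functions through
three loops \cite{MVV} have this form. They are combinations of harmonic
polylogarithms with rational coefficients, singular only at $z=0,\pm1,\infty$.
Near $z=1$ they contain $A/(1-z)_+$, $\delta(1-z)$, and powers of $\ln(1-z)$
with analytic coefficients. Here $A$ is the cusp coefficient, which is positive
in the perturbative domain. Any further order with this structure, such as the
four-loop nonsinglet one \cite{GMSY}, also satisfies Eq.~(\ref{ass}).

The data in the window are the double truncated moments
\begin{equation}
D(x,t)=\int_x^bdy\,y^{n-1}q(y,t),\qquad a\le x\le b,
\end{equation}
and we put $D=0$ for $x>b$. Let $r$ be the unmeasured part of $q$, that is, $q$
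on $(b,1]$ and zero elsewhere. Equation (\ref{kk}) rests on the identity
$\int_x^1dy\,y^{n-1}(P\otimes q)(y)=(P_n\otimes\bar q^{\,n})(x)$. Applying it
to $q-r$, whose TMM is $D$, we get
\begin{equation}\label{first}
\partial_tD=P_n\otimes D+\Phi ,
\end{equation}
\begin{equation}\label{S}
\Phi(x)=\int_x^bdw\,w^{n-1}S(w),\qquad
S(w)=\int_b^1\frac{dy}{y}\,P\Big(\frac wy\Big)r(y).
\end{equation}
Thus the feed-down $\Phi=\partial_tD-P_n\otimes D$ is computable from the data
and their slope. It equals $Hr$, where $H$ is the integral operator with the
kernel
\begin{equation}\label{H}
H(x,y)=y^{n-1}\int_{x/y}^{b/y}dz\,z^{n-1}P(z),\qquad a\le x\le b<y\le1 .
\end{equation}
This kernel is $O(1+|\ln(y-b)|)$, so $H$ is bounded from $L^2(b,1)$ to
$L^\infty(a,b)$, and hence to $L^2(a,b)$. Below, $\|\cdot\|$ is the $L^2$ norm.

For $t\ge t_0$ write the solution of Eq.~(\ref{dglap}) as
$q(t)=K\otimes q(t_0)$. The same splitting of the input gives
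\begin{equation}\label{split}
\bar q^{\,n}(x,t)=\big(K_n\otimes D(t_0)\big)(x)
+\int_b^1dy\,\varphi_x(y)\,r(y,t_0),
\end{equation}
\begin{equation}\label{phi}
\varphi_x(y)=y^{n-1}\int_{x/y}^1dz\,z^{n-1}K(z).
\end{equation}
Our aim is to eliminate the last term of Eq.~(\ref{split}). For a weight
$\varphi\in L^2(b,1)$ and $\epsilon>0$, let $\kappa_\epsilon$ be the unique
solution of the Fredholm equation in the window
\begin{equation}\label{fred}
(\epsilon^2+HH^\dagger)\,\kappa_\epsilon=H\varphi ,
\qquad\text{and put}\qquad
\langle\varphi;\Phi\rangle=\lim_{\epsilon\to0}
\int_a^bdx\,\kappa_\epsilon(x)\,\Phi(x).
\end{equation}
The function $\kappa_\epsilon$ is perturbatively calculable and does not depend
on the hadron. In the singlet case the weights are matrices, and we treat one
row at a time. We can now state the three results.

\medskip\noindent
\textbf{Closure.} For $a\le x\le b$ and $t\ge t_0$,
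\begin{equation}\label{main}
\boxed{\;\bar q^{\,n}(x,t)=\big(K_n\otimes D(t_0)\big)(x)
+\big\langle\varphi_x;\,(\partial_tD-P_n\otimes D)(t_0)\big\rangle ,\;}
\end{equation}
with $H$ taken at $t_0$. Double truncated moments follow by subtraction. Let
$P^{(2)}=\partial_tP+P\otimes P$, and let $\chi_x(y)$ be the kernel (\ref{H})
with $P$ replaced by $P^{(2)}$. Then, with $H$ taken at $t$,
\begin{equation}\label{second}
\partial_t^2D=P^{(2)}_n\otimes D
+\big\langle\chi_x;\,\partial_tD-P_n\otimes D\big\rangle .
\end{equation}
The right-hand sides contain only data from $[a,b]$. The slope cannot be
dispensed with: $D$ does not determine $\partial_tD$, even when supplemented by
finitely many linear functionals of $r$.

\medskip\noindent
\textbf{Stability.} Define
\begin{equation}\label{exps}
\theta_{\LO}=\frac2\pi\arctan\sqrt{\frac{b-a}{1-b}},\qquad
\theta_*=\frac1\pi\arcsin
\frac{\sqrt{1-a}-\sqrt{1-b}}{\sqrt{1-a}+\sqrt{1-b}} .
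\end{equation}
Let $0<\theta<\theta_*$ for a general kernel (\ref{ass}), or
$0<\theta<\theta_{\LO}$ at LO. Let $a\le x<b$. If Eq.~(\ref{main}) is evaluated
at finite $\epsilon$, with an $L^2$ error $\sigma$ in $\Phi$, then the error of
its last term is at most
\begin{equation}\label{rate}
C\big(\epsilon^{\theta}\|r\|+\epsilon^{\theta-1}\sigma\big).
\end{equation}
Moreover, suppose that at $t_0$ two solutions differ by at most $M$ on $[a,1]$,
and that their $D$ and $\partial_tD$ differ by at most $\sigma\le M$ on
$[a,b]$. Then their difference $q$ satisfies
\begin{equation}\label{stab}
|\bar q^{\,n}(x,t)|\le C\,M^{1-\theta}\sigma^{\theta},\qquad t\ge t_0 .
\end{equation}
Here and below, $C$ may depend on $P$, $n$, $\theta$, the window, the
truncation points and the scales, but not on the distributions, $M$, $\sigma$
or $\epsilon$.

\medskip\noindent
\textbf{Optimality.} At LO, fix $t>t_0$, $a\le x_1<x_2<b$ and
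$\theta>\theta_{\LO}$. Then no bound of the form (\ref{stab}) holds for the
double truncated moment $\bar q^{\,n}(x_1,t)-\bar q^{\,n}(x_2,t)$. This remains
so if the two inputs differ by a smooth function supported in $(b,1)$.

\section{Analytic properties of the evolution kernels}

If $v\in\mathcal R$, the whole segment $(0,v]$ lies in $\mathcal R$. The
convolution therefore continues to complex $v$ as
\begin{equation}
(k_1*k_2)(v)=v\int_0^1ds\,k_1(sv)\,k_2((1-s)v).
\end{equation}
The integral converges locally uniformly, so it is analytic, and it has the
majorant $m_1*m_2$. Hence the regular kernels form an algebra.

In this algebra $\delta+k$ is invertible. Indeed, choose $\lambda$ with
$\int_0^Vds\,e^{-\lambda s}m(s)<1$. Then $\sum_{j\ge1}m^{*j}$ converges in
$L^1(0,V)$. The Neumann series $\sum_{j\ge1}(-k)^{*j}$ thus converges locally
in the mean and, its terms being analytic, locally uniformly. Both facts also
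hold on the smaller domain
$\mathcal R_0=\{v\in\mathcal R:|\arg v|<\pi\}$.

For $\alpha>0$, the kernel $I_\alpha(v)=v^{\alpha-1}/\Gamma(\alpha)$ is regular
and has the symbol $N^{-\alpha}$. Along every segment of length $V$ from the
origin,
\begin{equation}\label{Inorm}
\int|I_\alpha(v)|\,|dv|=\frac{V^\alpha}{\Gamma(1+\alpha)} .
\end{equation}
The symbol of $[1/v]_+$ is $-\ln N-\gamma_E$. So $P_n$ is the sum of a kernel
with the symbol $-A(t)\ln N$ and a regular kernel $W(t)$. The first part alone
evolves from $t'$ to $t$ with the kernel $U(t,t')=I_\alpha$, where
$\alpha=\int_{t'}^tA$; in the singlet case this is a diagonal matrix. The Dyson
expansion of the Mellin space solution in powers of $W$ reads
\begin{equation}\label{dyson}
K_n=\sum_{j\ge0}\ \int\limits_{t_0<t_1<\dots<t_j<t}\!\!\!\!\!dt_1\cdots dt_j\;
U(t,t_j)*W(t_j)*\dots*W(t_1)*U(t_1,t_0).
\end{equation}
By Eqs.~(\ref{maj}) and (\ref{Inorm}), every factor has total variation at most
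$C$ along the segments with $|v|\le V$ and $|\mathrm{Im}\,v|\le\pi-\eta$. The
$j$th term is then bounded in total variation by $C^{2j+1}(t-t_0)^j/j!$.

This has two consequences. First, $K_n$ is a finite measure on every interval
$[0,V]$. Second, the series for its primitive $\Theta=K_n*1$ converges locally
uniformly on $\mathcal R$, so $\Theta$ is analytic there. Since
$\varphi_x(y)=y^{n-1}\Theta(\ln(y/x))$, we conclude that
\begin{equation}\label{anal}
\varphi_x(y)\ \text{is analytic in}\ \mathbb C\setminus(-\infty,x]
\end{equation}
and bounded on $(x,1]$, for every $t\ge t_0$.

\section{Relations between the large-$x$ contribution and the scaling
violation}

Let $a\le x<b$, and let $\varphi$ be any weight analytic in
$\mathbb C\setminus(-\infty,x]$. We construct a contour $\Gamma$ and a function
$\psi$, bounded on $\Gamma$, such that
\begin{equation}\label{rep}
\varphi(y)=\frac1{2\pi i}\int_\Gamma dw\,\psi(w)\,\frac1y\,
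P\Big(\frac wy\Big),\qquad b\le y\le1 .
\end{equation}
Multiplying by $r(y)$ and integrating, we then obtain the relation
\begin{equation}\label{rel}
\int_b^1dy\,\varphi(y)\,r(y)=\frac1{2\pi i}\int_\Gamma dw\,\psi(w)\,S(w).
\end{equation}

At LO, all splitting functions have the form
\begin{equation}\label{LO}
P(z)=\frac{A}{1-z}+\frac{c_{-1}}{z}+c_0+c_1z+c_2z^2\qquad(z\ne1).
\end{equation}
Let $\Gamma$ be any clockwise Jordan curve around $[b,1]$ in
$\mathbb C\setminus(-\infty,x]$. The only pole of $P(w/y)/y$ inside $\Gamma$
comes from the term $A/(y-w)$. So Eq.~(\ref{rep}) holds with
$\psi=\varphi A^{-1}$.

Beyond LO, $P(z)$ also has a cut along $z>1$, and the contour must end on it.
For $v\neq0$ write $P(e^{-v})=A/v+k(v)$. The discontinuity
\begin{equation}
\rho(s)=\frac{k(e^{-i\pi}s)-k(e^{i\pi}s)}{2\pi i}
\end{equation}
is a regular kernel on $\mathcal R_0$. Fix $w_0>1$ and $\xi\in(x,b)$. Let
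$\Gamma_+$ be a simple arc from $\xi$ to $w_0$ through the upper half-plane.
Let $\Gamma_-$ be its mirror image, run from $w_0$ to $\xi$, and let
$\Gamma=\Gamma_-\cup\Gamma_+$. Define $\psi$ by the Volterra equation
\begin{equation}\label{volt}
\psi(y)\,A+\int_y^{w_0}\frac{dw}{y}\,\psi(w)\,\rho\Big(\ln\frac wy\Big)
=\varphi(y).
\end{equation}
In the variable $s=\ln(w_0/y)$ this is $\psi*(A\delta+e^s\rho)=\varphi$. By
Section 3, $A\delta+e^s\rho$ has a regular inverse on $\mathcal R_0$. The
weight $\varphi$ is analytic near $s=0$ and on
$\mathcal R_0\setminus[\ln(w_0/x),\infty)$, a domain that is star-shaped about
$s=0$. Hence $\psi$ is analytic on this domain and bounded near $s=0$. In terms
of $y$, it is analytic off $(-\infty,x]\cup[w_0,\infty)$ and bounded near
$w_0$.

To verify Eq.~(\ref{rep}), fix $y$ and contract $\Gamma$ onto the two banks of
$[y,w_0]$, joined by a small loop $|\ln(y/w)|=s_j$ around $y$. Because the
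majorant $m$ is integrable, we can choose $s_j\to0$ with $s_jm(s_j)\to0$. The
contribution of $k$ to the loop then vanishes. The pole $A/v$ gives
$\psi(y)A$, and the two banks give the integral in Eq.~(\ref{volt}). Their sum
is $\varphi(y)$, as required.

\section{Determination of the TMM from the data in the window}

Equation (\ref{rel}) needs $S$ on $\Gamma$, while the data give its integral
$\Phi$ on $[a,b]$. Two standard estimates connect them. The first is the
Gagliardo--Nirenberg inequality \cite{Nir} on a closed interval,
\begin{equation}\label{GN}
\sup|f^{(j)}|\le C\,\|f\|_{L^1}^{1-\lambda}\,\|f\|_{C^l}^{\lambda},\qquad
\lambda=\frac{j+1}{l+1},\quad j<l .
\end{equation}
If all derivatives of $f$ are controlled, $\lambda$ can be taken arbitrarily
small.

The second is a form of the two-constants theorem. Let $J$ be an open segment
of the imaginary axis, and let $\Omega=\{\mathrm{Re}\,\zeta>0\}\cup J$. Let
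$\pi\omega(\zeta)$ be the angle under which $J$ is seen from $\zeta$, so that
$\omega=1$ on $J$. Consider functions $F$ that are analytic for
$\mathrm{Re}\,\zeta>0$, continuous on $\Omega$, and uniformly bounded on each
compact subset of $\Omega$. Suppose that $0<\sigma\le1$ and
$|F|\le C_{J',\lambda}\,\sigma^{1-\lambda}$ on each closed segment
$J'\subset J$, for each $\lambda>0$. Then, on every compact $X\subset\Omega$,
\begin{equation}\label{two}
|F|\le C\sigma^\theta\qquad\text{for every }\theta<\min_X\omega .
\end{equation}
To see this, take $J'$ so large that its angle function satisfies
$\min_X\omega'>\theta$. For $\eta>0$, the region $\omega'>\eta$ is bounded by
$J'$ and a circular arc, and its closure is compact in $\Omega$. The maximum
principle for $\ln|F|$ in this region gives
$|F|\le C\sigma^{(1-\lambda)(\omega'-\eta)/(1-\eta)}$. It remains to take
$\eta$ and $\lambda$ small.

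We now prove the basic inequality
\begin{equation}\label{key}
\Big|\int_b^1dy\,\varphi(y)\,r(y)\Big|\le
C\,\|r\|^{1-\theta}\,\|Hr\|^{\theta},\qquad r\in L^2(b,1),
\end{equation}
for the weights $\varphi$ of Section 4 and the exponents $\theta$ of Section 2.
By homogeneity we may take $\|r\|=1$. We may also assume $\|Hr\|\le\sigma$ with
$0<\sigma\le1$, since the case $\|Hr\|>1$ is trivial. On each closed
subinterval of $[a,b)$, all derivatives of $\Phi$ are bounded independently of
$r$, by Eq.~(\ref{S}) and the analyticity of $P$. As $\Phi'=-x^{n-1}S$,
Eq.~(\ref{GN}) gives $|S|\le C\sigma^{1-\lambda}$ there. By Eq.~(\ref{rel}), it
is enough to find a contour on which $|S|\le C\sigma^\theta$.

At LO, Eq.~(\ref{LO}) shows that $F=wS(w)/(w-1)^3$ is analytic on the Riemann
sphere outside $[b,1]$. It is bounded on compact subsets of that region,
uniformly in $r$. The map
\begin{equation}\label{zeta}
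\zeta=\sqrt{\frac{(1-b)(w-a)}{(b-a)(w-1)}}
\end{equation}
takes the sphere cut along $[a,1]$ onto the right half-plane. It takes the two
banks of $[a,b)$ onto $J=(-i,i)$. For $\zeta>0$ we have
$\omega=\frac2\pi\arctan(1/\zeta)$. Therefore
\begin{equation}\label{omega}
\omega=\theta_{\LO}\ \text{at }w=\infty,\qquad
\omega>\theta_{\LO}\ \text{for }w<b,\qquad
\omega<\theta_{\LO}\ \text{for }w>b ,
\end{equation}
where the last two statements refer to real $w$. Let $\Gamma$ start at
$\xi\in(x,b)$ and run just above the real axis to the circle $|w|=R$. It then
follows this circle clockwise and returns to $\xi$ just below the axis. If $R$
is large and the straight parts are close to the axis, then $\omega>\theta$ on
$\Gamma$. Equation (\ref{two}) now gives Eq.~(\ref{key}) for
$\theta<\theta_{\LO}$.

For a general kernel, continue $S$ from the upper half-plane across
$(1,\infty)$. If $w\notin(-\infty,1]$ and $b\le y\le1$, then
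$w/y\notin(-\infty,1]$. This region corresponds to the part
$-2\pi<\arg v<0$ of $\mathcal R$. So the continuation is analytic in
$\mathbb C\setminus(-\infty,1]$ and continuous up to the upper bank of $(a,b)$.
It is bounded on compact sets uniformly in $r$. The map $\zeta=\sqrt{w-1}$
takes this domain onto the right half-plane, and the bank onto
$J=(i\sqrt{1-b},\,i\sqrt{1-a})$. At $\zeta_0=[(1-a)(1-b)]^{1/4}$,
\begin{equation}
\pi\omega(\zeta_0)=\arctan\Big(\frac{1-a}{1-b}\Big)^{1/4}
-\arctan\Big(\frac{1-b}{1-a}\Big)^{1/4}=\pi\theta_* .
\end{equation}
Take $w_0=1+\zeta_0^2$, and let $\Gamma_+$ be the preimage of the straight
segment from $i\sqrt{1-\xi}$ to $\zeta_0$. The set $\omega\ge\theta_*$ is a
circular segment, hence convex, so $\omega\ge\theta_*$ on $\Gamma_+$. Equation
(\ref{two}) gives $|S|\le C\sigma^\theta$ on $\Gamma_+$, and the mirror
argument gives it on $\Gamma_-$. This proves Eq.~(\ref{key}) for
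$\theta<\theta_*$.

\medskip
We can now derive the closure. Applying Eq.~(\ref{key}) to polynomial weights
shows that $Hr=0$ implies $r=0$. Put
$u=(\epsilon^2+H^\dagger H)^{-1}\varphi$. Then $\kappa_\epsilon=Hu$ and
$\varphi-H^\dagger\kappa_\epsilon=\epsilon^2u$, so
\begin{equation}\label{resid}
\int_b^1dy\,\varphi\,r-\int_a^bdx\,\kappa_\epsilon\,\Phi
=\epsilon^2\int_b^1dy\,u\,r .
\end{equation}
Since $H$ is injective, the spectral theorem gives $\|\epsilon^2u\|\to0$ for
every $\varphi\in L^2(b,1)$. Hence
$\langle\varphi;\Phi\rangle=\int_b^1dy\,\varphi\,r$, and Eq.~(\ref{split})
becomes Eq.~(\ref{main}).

Next, $\partial_t^2q=P^{(2)}\otimes q$, so the derivation of
Eq.~(\ref{first}) also gives
$\partial_t^2D=P^{(2)}_n\otimes D+\int_b^1dy\,\chi_x\,r$. The primitive of
$P^{(2)}_n$ consists of $\ln^2v$ and of convolutions of regular kernels with
$\ln v$ and with $1$. Thus $\chi_x\in L^2(b,1)$, and Eq.~(\ref{second})
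follows. Finally, finitely many linear functionals always annihilate some
bounded $r\ne0$. The input $q=r$ has $D=0$ but $\partial_tD=Hr\neq0$, which
excludes a first-order closure.

For the error bounds let $\varphi=\varphi_x$ with $x<b$. By Eq.~(\ref{anal}) we
may use Eq.~(\ref{key}). Put $Y^2=\|Hu\|^2+\epsilon^2\|u\|^2$. Taking $r=u$, we
find
\begin{equation}
Y^2=\int_b^1dy\,\varphi\,u\le C\,(Y/\epsilon)^{1-\theta}\,Y^\theta,
\qquad\text{that is,}\qquad Y\le C\epsilon^{\theta-1}.
\end{equation}
Therefore $\|\kappa_\epsilon\|\le C\epsilon^{\theta-1}$ and
$\|\epsilon^2u\|\le C\epsilon^\theta$. With Eq.~(\ref{resid}), this is the
bound (\ref{rate}).

To obtain Eq.~(\ref{stab}), note that the difference of the two solutions has
$|D(x'e^v)-D(x')|\le\min(2\sigma,CMv)$ for $x'\in[a,b]$. The plus prescription
in Eq.~(\ref{ass}) then yields
\begin{equation}
|P_n\otimes D|+|\Phi|\le C\sigma\Big(1+\ln\frac M\sigma\Big)
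\quad\text{on }[a,b].
\end{equation}
The first term of Eq.~(\ref{split}) is at most $C\sigma$, because $K_n$ is a
finite measure. The second is bounded by Eq.~(\ref{key}), used with an exponent
slightly larger than $\theta$ to absorb the logarithm. This proves
Eq.~(\ref{stab}).

\section{Optimality of the leading order exponent}

We show that a larger exponent would make the weight
$\varphi=\varphi_{x_1}-\varphi_{x_2}$ analytic at $y=\infty$, and that it is
not. Suppose that the bound holds for some $\theta>\theta_{\LO}$; we may take
$\theta<1$. An input $q=r\in C_c^\infty(b,1)$ has $D=0$ and
$\partial_tD=\Phi$. Also $\sup|\Phi|\le C\sup|r|$ and
$\sup|\Phi|\le C\sup_{[a,b]}|S|$. By Young's inequality, for every
$\epsilon>0$,
\begin{equation}
\Big|\int_b^1dy\,\varphi\,r\Big|\le
C\Big(\epsilon^\theta\sup|r|+\epsilon^{\theta-1}\sup_{[a,b]}|S|\Big).
\end{equation}
Regard the integral as a functional of the pair
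$(r,S)\in C[b,1]\oplus C[a,b]$. The Hahn--Banach and Riesz theorems represent
it by two measures, of total variation at most $C\epsilon^\theta$ and
$C\epsilon^{\theta-1}$. If $\nu_\epsilon$ is the second one, then
\begin{equation}\label{heps}
h_\epsilon(y)=\int_a^bd\nu_\epsilon(w)\,\frac1y\,P\Big(\frac wy\Big)
\qquad\text{satisfies}\qquad
\int_b^1dy\,|\varphi-h_\epsilon|\le C\epsilon^\theta .
\end{equation}

By Eq.~(\ref{LO}), the functions
\begin{equation}
f_j(y)=\frac{y^3}{(y-a)^3}\,\big[h_{2^{-j-1}}(y)-h_{2^{-j}}(y)\big]
\end{equation}
are analytic on the sphere outside $[a,b]$. They are $O(2^{j(1-\theta)})$ on
compact subsets of that region, and $O(2^{-j\theta})$ in $L^1(b,1)$. We apply
Eqs.~(\ref{GN}) and (\ref{two}) to $F=2^{-j(1-\theta)}f_j$ with
$\sigma=2^{-j}$. We use the variable $1/\zeta$, with $\zeta$ from
Eq.~(\ref{zeta}). In it, the two banks of $(b,1]$ form the segment $(-i,i)$,
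whose angle function is $1-\omega$. On a compact set $X$ we thus obtain
\begin{equation}
|f_j|\le C\,2^{-j(\theta-\theta')}\qquad\text{for every }\theta'>\max_X\omega .
\end{equation}
Hence $\sum_jf_j$ converges locally uniformly where $\omega<\theta$. By
Eq.~(\ref{omega}), this open set contains $(b,\infty)$ and a neighbourhood of
infinity. The limit of $h_{2^{-j}}$ equals $\varphi$ on $(b,1)$ by
Eq.~(\ref{heps}), and so on $(b,\infty)$ by analyticity. For large $y$,
therefore, $\varphi$ is a convergent power series in $1/y$. In the singlet case
this applies to each row.

It follows that $\int_1^\infty dy\,y^{-N}\varphi(y)$ continues to a meromorphic
function on the whole $N$ plane. On the other hand, Eq.~(\ref{phi}) gives, for
large $\mathrm{Re}\,N$,
\begin{equation}
\int_1^\infty dy\,y^{-N}\varphi(y)=
\frac{x_1^{n-N}-x_2^{n-N}}{N-n}\;e^{\tau\gamma(N)}+\text{an entire function}.
\end{equation}
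Here $\tau=\int_{t_0}^tdt'\,\alpha_s/2\pi>0$, and $\gamma(N)$ is the one-loop
anomalous dimension. So
$\det e^{\tau\gamma}=e^{\tau\,\mathrm{tr}\,\gamma}$ would be meromorphic. But
the term $A/(1-z)_+$ gives $\mathrm{tr}\,\gamma$ a pole at every sufficiently
negative integer, and there the exponential has an essential singularity. This
contradiction proves the optimality.

Positivity and sum rules do not change the conclusion. Any bounded $r$ is a
difference of two nonnegative inputs. The sum rules can be restored at $x<a$,
which has no effect on the window.

\section{TMM in analysis of $g_1$ and other nonsinglet structure functions}

Beyond LO one measures a structure function $G=\mathcal C\otimes q$ rather than
$q$. In the nonsinglet case it obeys Eq.~(\ref{dglap}) with the physical kernel
\cite{NV}
\begin{equation}\label{phys}
P^{\rm phys}=P+\partial_t\mathcal C\otimes\mathcal C^{-1}.
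\end{equation}
We take $P$ and $\mathcal C$ at fixed order and do not re-expand this
expression. Let us show that it satisfies Eq.~(\ref{ass}) with the same $A$.

The coefficient functions of $F_1$, $F_2/x$, $F_3$ and $g_1$ are
polylogarithmic and contain the distributions $[\ln^j(1-z)/(1-z)]_+$ (see
\cite{MV}). Each of these differs from $[\ln^jv/v]_+$ by a regular kernel, and
the symbol of $[\ln^jv/v]_+$ is a polynomial in $\ln N$. Thus
\begin{equation}
\mathcal C=\Pi(\ln N)+B .
\end{equation}
Here $B$ is regular and has no $\delta$ term. At order $\alpha_s^l$, the
polynomial $\Pi$ has degree $2l$, and its leading coefficient is a nonzero
multiple of $\alpha_s^l$.

Let $R(\ell)$ be a rational function vanishing at infinity. By partial
fractions, $R(\ell)=\int_0^\infty d\alpha\,g(\alpha)e^{-\alpha\ell}$ for large
$\mathrm{Re}\,\ell$, with $|g(\alpha)|\le Ce^{C\alpha}$. Hence $R(\ln N)$ is
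the symbol of $\int_0^\infty d\alpha\,g(\alpha)I_\alpha$. This kernel is
regular by Eq.~(\ref{Inorm}), because
$\int_0^\infty d\alpha\,e^{C\alpha}V^\alpha/\Gamma(1+\alpha)$ is finite. In
particular, $1/\Pi$ and $\partial_t\Pi/\Pi$ are regular, the latter with a
$\delta$ term. By Section 3, so is
\begin{equation}
\partial_t\mathcal C\otimes\mathcal C^{-1}=
\Big(\frac{\partial_t\Pi}{\Pi}+\frac{\partial_tB}{\Pi}\Big)
\Big(1+\frac B\Pi\Big)^{-1}.
\end{equation}
The roots of $\Pi$ are locally bounded in $t$, so the majorants are locally
uniform, and the same holds for the $t$ derivatives.

The closure and the stability therefore apply directly to these structure
functions, with $P$ replaced by $P^{\rm phys}$. For $G=g_1^{p-n}$ and $n=1$,
Eq.~(\ref{main}) gives the truncated Bjorken integral
$\int_x^1dy\,g_1^{p-n}(y,Q^2)$ for all $Q^2\ge Q_0^2$, including its unmeasured
large-$x$ part. It uses only $g_1^{p-n}$ and its slope in the window at
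$Q_0^2$. Table 1 lists the exponents (\ref{exps}) for the two experimental
ranges considered in \cite{KK14}. They are only illustrative, since the
coverage at a single $Q^2$ is narrower.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Range & $[a,b]$ & $\theta_{\LO}$ & $\theta_*$\\ \hline
HERMES & $[0.021,\,0.9]$ & 0.79 & 0.17\\
COMPASS & $[0.004,\,0.7]$ & 0.63 & 0.09\\ \hline
\end{tabular}
\caption{The optimal LO exponent and the exponent guaranteed at higher orders.}
\end{center}
\end{table}

\section{Summary}

We have extended the evolution of the truncated Mellin moments from intervals
ending at $x=1$ to arbitrary windows $[a,b]$. The double truncated moments obey
the closed second-order equation (\ref{second}), and Eq.~(\ref{main}) gives
them at all higher scales. Neither equation uses an extrapolation to small or
large $x$. The additional input is one $Q^2$ slope, and it cannot be avoided.
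A bound on the size of the distribution then gives the power-law error estimate
(\ref{stab}), with an exponent that is optimal at LO.

The following problems remain open:
\begin{itemize}
\item The best exponent beyond LO. We have shown only that it is at least
$\theta_*$.
\item A singlet version in terms of observables alone. Our singlet equations
need the moments and slopes of both the quark and the gluon distributions in
the window.
\item The size of the constants $C$, which we have not evaluated and which will
decide the accuracy attainable with real data.
\item Target mass and higher twist corrections, which must be separated from
the measured slope before the equations are applied at low $Q^2$.
\end{itemize}

\end{document}
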